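\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\newcommand{\co}{\colon\thinspace}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\orb}{\mathrm{orb}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Hypersurfaces of section for Seifert fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a necessary and sufficient condition for a Seifert fibration
of any dimension to admit a global hypersurface of section meeting the
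regular fibres $d$ times. For Besse Reeb flows and all large $d$, we show
that a positive section exists if and only if the singular fibres satisfy
a congruence condition, and we compute its Euler characteristic.
For weighted Hopf flows on spheres of dimension at most nine we settle
every value of $d$. From dimension seven on, there are positive sections
in degrees where no algebraic one exists.
\end{abstract}

\maketitle

\section{Introduction}
When a flow has a global hypersurface of section, its dynamics is
recorded by a return map. One would therefore like to know which flows
have such hypersurfaces, and what their topology can be. Periodic flows
are the first family on which to test these questions.

In dimension three much is known. Albers--Geiges--Zehmisch~\cite{agz}
treat the Hopf flow. Albach--Geiges~\cite[Theorem~5.4]{alge} show that a
Seifert manifold with invariants $(\alpha_i,\beta_i)$ and Euler number $e$
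has a positive $d$-section, that is, one meeting the regular fibres $d$ times
and bounded by positively oriented fibres, precisely when
\begin{equation}
\label{eqn:AG}
d\beta_i\equiv 1 \bmod \alpha_i\;\text{ whenever }\alpha_i\nmid d,
\qquad\text{and}\qquad de+\sum_{\alpha_i\nmid d}\frac{1}{\alpha_i}\leq 0.
\end{equation}
They also compute its genus. For related constructions see
\cite{alm,ozba}.

In higher dimensions, positive sections are pages of open books in the
sense of Giroux~\cite{giro}. For free circle actions they are obtained from
the symplectic hypersurfaces of Donaldson~\cite{dona}, see~\cite{cdk}.
Gironella--Mu\~noz--Zhou~\cite{gmz} extend Donaldson's theorem to
orbifolds; a four-dimensional version appears in Opshtein's
work~\cite{opsh}. In our language, \cite{gmz} concerns large values of $d$
that are divisible by the multiplicities of all singular fibres. This is the
case in which no fibre is forced into the boundary and the congruences
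in~\eqref{eqn:AG} are void.

The purpose of this paper is to remove the restriction on the dimension
from the theorem of Albach and Geiges, without any divisibility assumption
on~$d$. For sections with no sign condition,
Theorem~\ref{thm:existence} reduces existence, for every Seifert fibration and
every~$d$, to a condition on the tangent bundle along the singular fibres.
Our main result is Theorem~\ref{thm:main}. For any Besse Reeb flow and all
sufficiently large $d$, a positive $d$-section exists if and only if,
on each fibre whose multiplicity does not divide~$d$, the rotation number $d$
occurs more often than the rotation number~$0$. The genus formula becomes
a formula for the Euler characteristic, valid for all~$d$. We also classify the
sections with a given boundary. This shows that the uniqueness clause in
\cite[Theorem~5.4]{alge} needs an additional hypothesis, which we determine
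in Corollary~\ref{cor:unique}.

For weighted Hopf flows on spheres we go further. A positive
$d$-section can exist only if the Poincar\'e series of the weights is a
polynomial, and up to dimension nine this condition is sufficient for
every~$d$ (Theorem~\ref{thm:spheres}). On $S^3$, all positive sections come
from algebraic curves~\cite[Remark~8.4]{alge}. We show that the analogous
statement fails on every sphere of odd dimension at least seven.

Two points remain unresolved. The threshold for $d$ in
Theorem~\ref{thm:main} is not explicit, although some threshold is needed.
And for a given weighted Hopf flow in dimension eleven or more,
Theorem~\ref{thm:spheres} may leave finitely many values of $d$ undecided.

\section{Seifert manifolds}
Let $M$ be a closed, connected manifold of dimension at least three.
By a Seifert fibration we mean the orbit map $M\to B=M/S^1$ of a smooth,
effective, fixed point free action of $S^1\subset\C$. Its generator, of
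period $2\pi$, is denoted by~$R$. The letter $d$ stands for a positive integer,
and $\rmd$ for the exterior derivative.

\subsection{Multiplicities}
The isotropy group of $p\in M$ is a cyclic group $\Z_{m(p)}$, and $m(p)$ is
the \emph{multiplicity} of the fibre through~$p$. The fixed set $M_m$ of
$\Z_m$ is a finite disjoint union of closed submanifolds. We put
\[ Z_d=\{p\in M\co m(p)\nmid d\}=\bigcup_{m\nmid d}M_m.\]
Write $\C_k$ for $\C$ with $\theta\in S^1$ acting by $\theta^k$, and also for
the corresponding product bundle. A smooth function $f\co M\to\C$ has
\textbf{weight}~$d$ if $f(\theta p)=\theta^df(p)$. Such a function vanishes
on~$Z_d$.

Characteristic classes of equivariant bundles are taken in equivariant
cohomology, which rationally is the cohomology of~$B$. The Euler class of
the fibration is $e=-c_1(\C_1)$.

\subsection{Besse flows}
A contact form $\lambda$ on $M^{2n+1}$ is called \emph{Besse} if all its Reeb
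orbits are closed. After multiplying $\lambda$ by a constant, the Reeb flow is then
a Seifert fibration, see~\cite{kela}, and we always use this normalisation.
We have $-e=[\rmd\lambda/2\pi]$. Integration over $B$ is given by
$\int_B\sigma=\frac{1}{2\pi}\int_M\lambda\wedge\sigma$, and likewise for
invariant contact submanifolds such as the components of~$M_m$.

Fix an invariant complex structure $J$ on $\xi=\ker\lambda$ compatible
with~$\rmd\lambda$. The complex linear and antilinear parts of $\rmd f|_\xi$
are written $\partial f$ and $\dbar f$. As a representation of $\Z_{m(p)}$,
\[ \xi_p\cong\C_{w_1}\oplus\dots\oplus\C_{w_n}.\]
The residues $w_i$ mod $m(p)$ are the \textbf{rotation numbers} of the fibre.
They do not depend on~$J$. For $n=1$, a fibre with Seifert invariants
$(\alpha,\beta)$ in the conventions of~\cite{alge} has rotation number
$\beta^{-1}$ mod~$\alpha$.

\section{Global hypersurfaces of section}
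A \textbf{global hypersurface of section} is a compact embedded hypersurface
$\Sigma\subset M$ such that $K=\partial\Sigma$ is a union of fibres and
$\Int(\Sigma)$ meets all the remaining fibres, transversely. The map
\[ S^1\times\Int(\Sigma)\longrightarrow M\setminus K,\qquad
(\theta,q)\longmapsto\theta q,\]
is a proper local diffeomorphism onto a connected manifold, hence a finite
covering. If it has $d$ sheets, $\Sigma$ is a \textbf{$d$-section}.
A fibre of multiplicity $m$ outside $K$ then meets $\Sigma$ in $d/m$ points,
so $Z_d\subset K$.

The flow co-orients $\Sigma$, and intersection with $\Sigma$ defines a class
$[\Sigma]\in H^1(M\setminus K;\Z)$. We co-orient $K$ by requiring $[\Sigma]$
to take the value $1$ on the meridians.

For a Besse flow we orient $\Int(\Sigma)$ by $(\rmd\lambda)^n$, and we call
$\Sigma$ \textbf{positive} if $\lambda\wedge(\rmd\lambda)^{n-1}>0$ on the
oriented boundary. For $n=1$ this is the definition in~\cite{alge}.

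\subsection{Defining functions}
A function $f$ of weight $d$ with $0$ as a regular value will be called a
\emph{defining function}. Since $R(f)=\rmi df$, the set
$\Sigma_f=f^{-1}\bigl([0,\infty)\bigr)$ is a $d$-section with boundary
$f^{-1}(0)$.

\begin{prop}
\label{prop:defining}
For every $d$-section $\Sigma$ there is a defining function $f$ with
$f^{-1}(0)=\partial\Sigma$ and $[\Sigma_f]=[\Sigma]$. For a Besse flow,
$\Sigma$ is positive if and only if $|\partial f|>|\dbar f|$ on $f^{-1}(0)$.
\end{prop}

\begin{proof}
For $p\in M\setminus K$ let $(\theta_1,q_1),\dots,(\theta_d,q_d)$ be its
preimages under the covering above, and put $u(p)=\theta_1\cdots\theta_d$.
Then $u\co M\setminus K\to S^1$ has weight~$d$. Its degree along a loop is
the signed number of times that some $\theta_j$ passes through~$1$, so $u$
represents~$[\Sigma]$.

With an invariant metric, the oriented normal bundle $\nu$ of $K$ is an
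equivariant Hermitian line bundle. Identify its unit disc bundle with an
invariant tube around~$K$. For $|v|=1$ we can write
$u(\rme^{\rmi t}v)=\rme^{\rmi(t+h(t))}$ with $h$ periodic. Let
$\overline h$ be the mean value of~$h$. Then
$\ell(v)=\rme^{\rmi\overline h}$ extends to a fibrewise complex linear function
of weight $d$ on~$\nu$. The invariant function $h(0)-\overline h$ on the
boundary of the tube extends along the radii to an invariant real function
$\phi$ on the punctured tube with $u=\rme^{\rmi\phi}\ell/|\ell|$.
Put $f=u$ outside the tube, and
\[ f=\kappa_1(|v|)\,\rme^{\rmi\kappa_2(|v|)\phi}\,\ell/|\ell| \]
inside. Here $\kappa_1(r)=r$ and $\kappa_2(r)=0$ near $r=0$, both functions
equal $1$ near $r=1$, and $\kappa_1(r)>0$ for $r>0$. This $f$ is as required.

The boundary orientation of $K$ is its orientation as the preimage of $0$
under~$f$. So $\Sigma$ is positive if and only if
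$\rmi\,\rmd f\wedge\rmd\overline f\wedge\lambda\wedge(\rmd\lambda)^{n-1}>0$
along~$K$. This form is a positive multiple of
$\bigl(|\partial f|^2-|\dbar f|^2\bigr)\lambda\wedge(\rmd\lambda)^n$.
\end{proof}

\subsection{Sections with a given boundary}
Two sections with the same boundary $K$ are \emph{isotopic along the fibres}
if their interiors are related by an isotopy in $M\setminus K$ that keeps each
point on its fibre. The next statement is a version of the classification of
cross sections by cohomology classes, cf.~\cite{frie}.

\begin{prop}
\label{prop:affine}
The $d$-sections with a given co-oriented boundary $K$, if there are any, are
classified up to isotopy along the fibres by the class $[\Sigma]$. The classes
that occur form an affine space over $H^1(B;\Z)$.
\end{prop}

\begin{proof}
For $p\in\Int(\Sigma)$ let $0=t_0<t_1<\dots<t_d=2\pi$ be the times in
$[0,2\pi]$ with $\rme^{-\rmi t_j}p\in\Sigma$. Put $\tau(p)=t_0+\dots+t_{d-1}$, so
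that $u(p)=\rme^{\rmi\tau(p)}$. At the preceding intersection point, $\tau$
takes the value $\tau(p)+2\pi-dt_1$. Hence under
$p\mapsto\rme^{-\rmi s\tau(p)/d}p$, $s\in[0,1]$, the time between these two
points becomes $(1-s)t_1+2\pi s/d>0$. This is therefore an isotopy from
$\Int(\Sigma)$ to $u^{-1}(1)$. If $[\Sigma']=[\Sigma]$, then
$u'=\rme^{\rmi h}u$ with $h$ real and invariant, and flowing for time $-h/d$
takes $u^{-1}(1)$ to $(u')^{-1}(1)$. Conversely, an isotopy along the fibres
changes $u$ by a homotopy.

The group $H^1(B;\Z)$ consists of the homotopy classes of invariant
maps $v\co M\to\C^*$. It injects into $H^1(M\setminus K;\Z)$, because $K$ has
codimension two and a logarithm of $v$ is again invariant. Replacing $f$ by $vf$
adds $[v]$ to $[\Sigma_f]$. Finally, two defining functions constructed as above
on the same tube are both complex linear near~$K$, so their quotient is
such a map~$v$.
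\end{proof}

\begin{cor}
\label{cor:unique}
Let $M$ be an oriented Seifert $3$-manifold over an oriented surface of
genus~$g$, and suppose \eqref{eqn:AG} holds. Consider positive $d$-sections up
to isotopies along the fibres and equivariant isotopies of~$M$. If the
inequality in \eqref{eqn:AG} is strict, there is one class. Otherwise the
classes form an affine space over $\Z^{2g}$.
\end{cor}

\begin{proof}
By \cite[Section~5]{alge}, the boundary consists of the singular fibres with
$\alpha_i\nmid d$ and of $b=-de-\sum_{\alpha_i\nmid d}1/\alpha_i$ regular fibres.
Any two such boundaries are equivariantly isotopic. If $b=0$, every equivariant
isotopy preserves $K$ at all times, and so preserves~$[\Sigma]$.

If $b>0$, push a regular boundary fibre once around a simple closed curve
$\gamma\subset B$ that avoids the other distinguished points. The trace of a
loop $c\subset M\setminus K$ under this isotopy has intersection number
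$\pm\gamma\bullet c$ with~$K$, where $c$ is projected to~$B$. So $[\Sigma]$
changes by the Poincar\'e dual of $\pm\gamma$, and these classes generate
$H^1(B;\Z)$.
\end{proof}

\begin{ex}
Uniqueness is asserted in \cite[Theorem~5.4]{alge} without such a proviso.
But in $T^2\times S^1$ the graphs of the maps $(x,y)\mapsto x^k$, $k\in\Z$, are
pairwise non-homologous $1$-sections. An example with non-empty boundary is
$M\bigl(1;(2,1)\bigr)$ with $d=1$.
\end{ex}

\section{$d$-sections for Seifert fibrations}
The existence of a defining function is a problem in equivariant
transversality. Obstructions of the following kind are familiar from
Petrie's work~\cite{petr}; in our situation there is a direct argument.

\begin{thm}
\label{thm:existence}
A Seifert manifold $M$ admits a $d$-section if and only if there is a
continuous, equivariant, fibrewise surjective map of real vector bundles
$\Phi\co TM|_{Z_d}\to\C_d$.
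\end{thm}

\begin{proof}
If $f$ is a defining function, take $\Phi=\rmd f$.

Conversely, let $\Phi$ be given and $p\in Z_d$. Since $\Z_{m(p)}$ fixes $R(p)$
but no non-zero vector in $\C_d$, we have $\Phi_p(R)=0$. A neighbourhood of the
fibre is of the form $S^1\times_{\Z_{m(p)}}W$ with $W$ a ball in $R(p)^\perp$.
There $[\theta,w]\mapsto\theta^d\Phi_p(w)$ is a function of weight $d$ whose
differential along the central fibre is~$\Phi$.

Given $\varepsilon>0$, we can thus cover $Z_d$ by finitely many invariant open
sets carrying functions $f_i$ of weight $d$ with $|\rmd f_i-\Phi|<\varepsilon$
on~$Z_d$. Patch them with an invariant partition of unity to obtain
$f_0=\sum\kappa_if_i$. All the $f_i$ vanish on $Z_d$, so there
$\rmd f_0=\sum\kappa_i\,\rmd f_i$. For small $\varepsilon$ it follows that
$\rmd f_0$ is surjective on the closure of a neighbourhood $U$ of~$Z_d$.

Each point outside $Z_d$ admits a function of weight $d$ that does not vanish
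there. Choose finitely many such functions $h_j$ without a common zero on
$M\setminus U$. By Sard's theorem, for almost all $c_j\in\C$ the function
$f_0+\sum c_jh_j$ has no singular zero in $M\setminus U$. For small $c_j$ it has
none in $U$ either.
\end{proof}

For $m\nmid d$ and a component $F$ of $M_m$, let $N_F\subset TM|_F$ be the
isotypical subbundle belonging to the irreducible real representation of $\Z_m$
that occurs in~$\C_d$.

\begin{cor}
\label{cor:rank}
If the real rank of $N_F$ exceeds $\dim F$ for all such $m$ and $F$, then $M$
admits a $d$-section.
\end{cor}

\begin{proof}
By \cite{illm}, $M$ has an equivariant cell decomposition, and $Z_d$ is a
subcomplex. We construct $\Phi$ one cell at a time. A cell
$(S^1/\Z_m)\times D^j$ lies in some~$F$, and $j\leq\dim F-1$. Let $r$ be the
rank of~$N_F$. The space of $\Z_m$-equivariant surjections $T_pM\to\C_d$ is
homotopy equivalent to $S^{r-1}$ if $m\nmid 2d$, and to the Stiefel manifold
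$V_2(\R^r)$ otherwise. Both are $(r-3)$-connected, and $j-1\leq r-3$.
\end{proof}

\section{Positive $d$-sections for Besse flows}
From now on $(M^{2n+1},\lambda)$ is a Besse contact manifold.

\subsection{A necessary criterion}
\begin{lem}
\label{lem:necessary}
Let $m\nmid d$, let $F$ be a component of $M_m$, and let $N\subset\xi|_F$ be
the complex subbundle, of rank $r$ say, on which $\Z_m$ acts as on~$\C_d$.
If $M$ admits a positive $d$-section, then $c_r(N^*\otimes\C_d)=0$. In
particular, $r\geq1$.
\end{lem}

\begin{proof}
A defining function $f$ for the section vanishes on~$F$, so $\partial f\neq0$
on $F$ by Proposition~\ref{prop:defining}. Being $\Z_m$-equivariant, $\partial f$
vanishes on the other isotypical summands of~$\xi|_F$. Hence it is a nowhere zero
invariant section of $N^*\otimes\C_d$.
\end{proof}

\subsection{Existence and topology}
We can now state the extension of \cite[Theorem~5.4]{alge} to all
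dimensions.

\begin{thm}
\label{thm:main}
For every closed, connected Besse contact manifold $(M^{2n+1},\lambda)$ there
is an integer $d_0$ with the following property. For $d\geq d_0$, the Reeb flow
admits a positive $d$-section if and only if the rotation numbers of each fibre
of multiplicity $m\nmid d$ satisfy
\begin{equation}
\label{eqn:rotation}
\#\{i\co w_i\equiv d\bmod m\}>\#\{i\co w_i\equiv0\bmod m\}.
\end{equation}
For every $d$, any positive $d$-section $\Sigma$ has Euler characteristic
\begin{equation}
\label{eqn:chi}
\chi(\Sigma)=d\int_B\frac{c(\xi)}{1-de}
=\sum_{j=0}^nd^{j+1}\int_Bc_{n-j}(\xi)\,e^j.
\end{equation}
\end{thm}

Condition \eqref{eqn:rotation} depends only on $d$ modulo the least common
multiple of the multiplicities. For $n=1$ it is the congruence
in~\eqref{eqn:AG}, and the inequality in \eqref{eqn:AG} holds for large~$d$
because $e<0$. Formula \eqref{eqn:chi} then reads
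$\chi(\Sigma)=d\chi^{\orb}(B)+d^2e$, which agrees with the genus and the number
of boundary components found in~\cite{alge}.

\begin{ex}
For small $d$ either implication can fail. The Seifert manifold
$M\bigl(0;(1,-1),(2,1),(3,1),(5,1)\bigr)$ satisfies \eqref{eqn:rotation} for
$d=1$, but not the inequality in~\eqref{eqn:AG}. The flow on $S^5$ with weights
$(1,2,2)$, see Section~\ref{section:spheres}, violates \eqref{eqn:rotation} for
$d=1$, but $z_0$ defines a positive $1$-section.
\end{ex}

\begin{proof}[Proof of necessity and of \eqref{eqn:chi}]
Suppose \eqref{eqn:rotation} fails at~$p$, and apply Lemma~\ref{lem:necessary}
to the component $F$ of $M_{m(p)}$ through~$p$. Write $\dim F=2k+1$. The two
sides of \eqref{eqn:rotation} are $r$ and~$k$, so $r\leq k$, and
\[ 0=\int_{F/S^1}c_r(N^*\otimes\C_d)\,(-e)^{k-r}
=\sum_{j=0}^rd^{r-j}\int_{F/S^1}c_j(N^*)\,(-e)^{k-j}.\]
The leading coefficient of this polynomial in $d$ is positive, since $F$ is a
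contact submanifold. There are only finitely many pairs $(F,N)$, so $d$ is
bounded.

Now let $\Sigma$ be any positive $d$-section, and $D=K/S^1$. Triangulate $(B,D)$
such that the multiplicity is constant on open simplices. Recall that
$\chi^{\orb}$ counts an open $j$-simplex of multiplicity $m$ as $(-1)^j/m$.
If such a simplex is not in $D$, it is covered by $d/m$ open simplices
in~$\Int(\Sigma)$. Since $K$ is closed and of odd dimension, $\chi(K)=0$, and so
\[ \chi(\Sigma)=d\bigl(\chi^{\orb}(B)-\chi^{\orb}(D)\bigr).\]
By positivity, the differential of a defining function identifies the symplectic
normal bundle of $K$ with $\C_d$ as an oriented bundle. Thus $D$ is
Poincar\'e dual to $-de$ and has total Chern class $c(\xi)/(1-de)$. The
Gauss--Bonnet theorem for orbifolds~\cite{sata} gives
\[ \chi^{\orb}(B)-\chi^{\orb}(D)
=\int_B\Bigl(c(\xi)+\frac{de\,c(\xi)}{1-de}\Bigr)
=\int_B\frac{c(\xi)}{1-de}.\qedhere\]
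\end{proof}

\subsection{Peak functions}
The proof of sufficiency uses Donaldson's approximately holomorphic peak
sections~\cite{dona}. Like Auroux~\cite{auro}, we perturb whole $1$-jets, and
like \cite{gmz}, we argue by induction over the isotropy strata. When
$m(p)\nmid d$, the value at $p$ cannot be perturbed at all, and
\eqref{eqn:rotation} provides just enough first derivatives instead. To combine
the local perturbations we use the Lov\'asz local lemma in place of Donaldson's
colouring argument. This allows us to work with a crude covering estimate.

All constants $C,c>0$ below are independent of $d$ and may change from line to
line. Let $\dist$ be $\sqrt d$ times the distance on $B$ defined by
$\rmd\lambda(\,\cdot\,,J\,\cdot\,)$, regarded as a pseudometric on~$M$. Write
$U(p,r)$ for its closed balls. For $f$ of weight $d$ put
\[ jf=\bigl(f,d^{-1/2}\partial f\bigr),\qquad
[f]=|f|+d^{-1/2}|\nabla f|+d^{-1}|\nabla^2f|+|\dbar f|,\]
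where $\nabla$ denotes differentiation in the directions of~$\xi$, using a fixed
invariant connection. The functions $|jf|$ and $[f]$ are invariant.
Differentiating along curves tangent to $\xi$, we obtain
\begin{equation}
\label{eqn:lipschitz}
\bigl|\,|jf(p)|-|jf(q)|\,\bigr|\leq C\sup[f]\cdot\dist(p,q).
\end{equation}

The jet $jf(p)$ lies in the space $E_p$ of $\Z_{m(p)}$-invariant elements of
$\C_d\oplus\Hom_\C(\xi_p,\C_d)$. Let $k(p)$ be the number of vanishing rotation
numbers at~$p$. If $m(p)|d$, then $\dim_\C E_p=k(p)+1$. Otherwise $\dim_\C E_p$
is the left-hand side of~\eqref{eqn:rotation}. So the condition in the theorem
says that
\begin{equation}
\label{eqn:dimension}
\dim_\C E_p\geq k(p)+1\quad\text{for all }p\in M.
\end{equation}

Each fibre has a neighbourhood $S^1\times_GW$ on which $\lambda=\rmd t+\lambda_0$.
Here $G$ is the isotropy group, acting unitarily on a ball $W\subset\C^n$, the
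angle on $S^1$ is~$t$, and $\lambda_0=\frac12\omega_0(w,\cdot)$ with $\omega_0$
the standard symplectic form. Indeed, by the equivariant Darboux theorem there
is a slice on which $\lambda-\lambda_0=\rmd h$ with $h$ invariant, and we move
this slice along the flow for time~$-h$.

Fix finitely many such tubes, each relatively compact in a larger one, such
that the half-size tubes cover~$M$. In each tube, $\dist$ is uniformly comparable
to $\sqrt d\min_{\zeta\in G}|\zeta w-w'|$, and $M_m$ is empty or given by a linear
subspace. Comparing Euclidean volumes gives two facts.
\begin{itemize}
\item[(a)] For fixed $\rho>0$, a $\rho$-separated set has at most
$C(1+r)^{2n}$ points in any ball $U(p,r)$.
\item[(b)] For large $d$ and $0<\varepsilon\leq1$, any subset of
$M_{m(p)}\cap U(p,1)$ contains an $\varepsilon$-dense subset with at most
$C\varepsilon^{-2k(p)}$ points.
\end{itemize}

\begin{lem}
\label{lem:peak}
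For each $c>0$ there is a constant $C$ such that the following holds. If $p$ has
distance at least $c$ from all points of higher multiplicity, there are functions
$\sigma_{p,v}$ of weight~$d$, depending linearly on $v\in E_p$, with
\[ j\sigma_{p,v}(p)=v\quad\text{and}\quad
[\sigma_{p,v}](q)\leq C|v|\,\rme^{-\dist(p,q)}\;\text{ for all }q\in M.\]
\end{lem}

\begin{proof}
We may assume $p=[1,y]$ with $y\in\frac12W$. A function of weight $d$ on the
tube is of the form $\theta^ds(w)$ with $s(\zeta w)=\zeta^ds(w)$ for
$\zeta\in G$. Its derivative along $\xi$ corresponds to
$\nabla s=\rmd s-\rmi d\lambda_0s$, and $J$ to a $G$-invariant almost complex
structure $J_w$ on~$W$.

Put $z=\sqrt d\,(w-y)$, and give $z$-space the constant complex structure $J_y$
and the Hermitian product $\langle\cdot,\cdot\rangle$ defined by $\omega_0$
and~$J_y$. For a holomorphic polynomial $Q$ let
\[ s=\rme^{\rmi d\omega_0(y,w)/2}\,\rme^{-\langle z,z\rangle/4}\,Q(z).\]
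The first factor is a gauge transformation which turns $d^{-1/2}\nabla$ into the
connection $\rmd-\frac{\rmi}{2}\omega_0(z,\cdot)$ on $z$-space. Hence $\nabla s$
is everywhere $J_y$-linear, and $js(y)=\bigl(Q(0),\rmd Q(0)\bigr)$. Since
$|J_w-J_y|\leq Cd^{-1/2}|z|$, we have $|\dbar s|\leq C|z|\,d^{-1/2}|\nabla s|$.
For $Q$ of bounded degree it follows that
\begin{equation}
\label{eqn:gauss}
[s]\leq C\|Q\|\,\rme^{-c'|z|^2}
\end{equation}
with a uniform $c'>0$, where $\|Q\|$ is the size of the coefficients.

Let $G_y\subset G$ be the isotropy group of $y$, and $\zeta\in G\setminus G_y$.
The orthogonal projection $y'$ of $y$ to the fixed space of $\zeta$ is fixed by
$\zeta$ and by~$G_y$, and $|y-y'|\leq C|\zeta y-y|$. As $y'$ has higher
multiplicity than~$y$, the vector $z_\zeta=\sqrt d\,(\zeta y-y)$ has length
bounded below in terms of~$c$. Take
\[ Q(z)=A(z)\prod_{\zeta\in G\setminus G_y}
\Bigl(1-\frac{\langle z,z_\zeta\rangle}{\langle z_\zeta,z_\zeta\rangle}\Bigr)^2,\]
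with $A$ the affine function for which $\bigl(Q(0),\rmd Q(0)\bigr)=v$. Then $Q$
is linear in~$v$, we have $\|Q\|\leq C|v|$, and $s$ vanishes to second order at
each of the points $\zeta y\neq y$.

Let $\kappa$ be a fixed invariant cut-off function, supported in $W$ and equal to
$1$ near~$\frac12W$. Define $\sigma_{p,v}$ by the equivariant function
\[ w\longmapsto\frac{1}{|G_y|}\sum_{\zeta\in G}\zeta^{-d}(\kappa s)(\zeta w).\]
The terms with $\zeta\notin G_y$ have zero jet at~$y$. The others have jet~$v$,
because $v$ is $G_y$-invariant. The estimate follows from~\eqref{eqn:gauss}.
\end{proof}

\subsection{Transversality}
We use the local lemma of Erd\H{o}s and Lov\'asz~\cite{erlo} in the following form.
Suppose that each of finitely many events has probability at most~$P$ and is
independent of the family of all but at most $\Delta\geq1$ of the others. If
$4P\Delta\leq1$, then with positive probability none of the events occurs.

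\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}]
We prove the following claim by downward induction on~$m$.

\emph{There are $C,\eta>0$ such that for all large $d$ satisfying
\eqref{eqn:dimension} there is a function $f$ of weight $d$ with $[f]\leq C$
on~$M$, and with $|jf|\geq\eta$ at all points of multiplicity at least~$m$.}

The case $m=1$ proves the theorem: on $f^{-1}(0)$ we then have
$|\partial f|\geq\eta\sqrt d>C\geq|\dbar f|$ for large~$d$, so $f$ is a defining
function and $\Sigma_f$ is positive. If $m$ exceeds all multiplicities, take
$f=0$. So let $f$ and $\eta$ be as in the claim for $m+1$, and put
\[ X=\{p\in M\co m(p)=m,\ |jf(p)|\leq\eta/2\}.\]
By \eqref{eqn:lipschitz}, the distance from $X$ to the points of higher
multiplicity is bounded below, so Lemma~\ref{lem:peak} applies on~$X$. Again by
\eqref{eqn:lipschitz}, there is a constant $\rho\in(0,1]$ such that
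\begin{equation}
\label{eqn:injective}
|j\sigma_{p,v}(q)|\geq|v|/2\quad\text{for }p\in X,\ q\in U(p,\rho),\ v\in E_p.
\end{equation}
Let $\Lambda\subset X$ be a maximal $\rho$-separated subset. It is finite, and
the sets $X_p=X\cap U(p,\rho)$, $p\in\Lambda$, cover~$X$.

Choose $v_p\in E_p$, $p\in\Lambda$, independently and uniformly in the balls of
radius~$\delta$, and set
\[ \tilde f=f+\sum_{p\in\Lambda}\sigma_{p,v_p}.\]
By (a) and Lemma~\ref{lem:peak}, we have $[\tilde f-f]\leq C\delta$. Fix $\delta$
so small that $|j\tilde f-jf|\leq\eta/4$ for all choices. Then
$|j\tilde f|\geq\eta/4$ at the points of multiplicity at least $m$ outside~$X$.

For $L\geq1$ and $p\in\Lambda$ consider the truncated sum
\[ f_p=f+\sum_{p'\in\Lambda\cap U(p,L)}\sigma_{p',v_{p'}}.\]
From here on, the constants are also independent of $L$ and of the~$v_p$.
By (a) and Lemma~\ref{lem:peak},
\[ [f_p]\leq C\ \text{ on }M,\qquad
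|j\tilde f-jf_p|\leq C_1\rme^{-L/2}\ \text{ on }X_p.\]
Put $\varepsilon=2C_1\rme^{-L/2}$, with $L$ so large that $\varepsilon\leq1$.
Let $A_p$ be the event that $|jf_p|<\varepsilon$ somewhere on~$X_p$.

By (b), the set $X_p$ has an $\varepsilon$-dense subset with at most
$C\varepsilon^{-2k(p)}$ points. If $A_p$ occurs, then by \eqref{eqn:lipschitz} we
have $|jf_p(q)|\leq C\varepsilon$ at one of these points~$q$. Fix $q$ and all
$v_{p'}$ with $p'\neq p$. By \eqref{eqn:injective} and linearity, the set of $v_p$
satisfying this inequality has diameter at most $4C\varepsilon$. By
\eqref{eqn:dimension}, its probability is therefore at most
$C\varepsilon^{2k(p)+2}$. Summing over~$q$, we see that $A_p$ has probability at
most $C\varepsilon^2\leq C\rme^{-L}$.

The event $A_p$ depends only on the $v_{p'}$ with $\dist(p,p')\leq L$. So it is
independent of the family of all $A_{p'}$ with $\dist(p,p')>2L$, and by (a) this
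family omits at most $CL^{2n}$ events. Since $L^{2n}\rme^{-L}\to0$, the local lemma
applies for some $L$ independent of~$d$. We obtain a choice of the $v_p$ for which
no $A_p$ occurs. For this choice $|j\tilde f|\geq\varepsilon/2$ on~$X$, and the
claim for $m$ holds with $\tilde f$ and $\min(\eta/4,\varepsilon/2)$.
\end{proof}

\section{Seifert fibrations of spheres}
\label{section:spheres}
Let $a_0,\dots,a_n$ be positive integers with greatest common divisor~$1$. The
\textbf{weighted Hopf flow} on $S^{2n+1}\subset\C^{n+1}$ is
\[ \theta(z_0,\dots,z_n)=(\theta^{a_0}z_0,\dots,\theta^{a_n}z_n).\]
It is the Reeb flow of
$\lambda=\sum(x_i\,\rmd y_i-y_i\,\rmd x_i)/\sum a_i|z_i|^2$, and we take $J=\rmi$.
The fixed set $M_m$ is a sphere of dimension $2l(m)-1$, where
$l(m)=\#\{i\co m|a_i\}$. Its normal bundle is the sum of the $\C_{a_i}$ with
$m\nmid a_i$. By the Gysin sequence, its equivariant cohomology in each degree
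$2r<2l(m)$ is infinite cyclic, generated by~$e^r$.

\subsection{Sections without a sign condition}
\begin{cor}
Suppose $d$ does not divide $a_0\cdots a_n$. The weighted Hopf flow admits a
$d$-section if and only if
$l(m)\leq\#\{i\co a_i\equiv\pm d\bmod m\}$ for all $m\geq1$.
\end{cor}

\begin{proof}
For $m|d$ the two sides are equal. For $m\nmid d$ and $F=M_m\neq\emptyset$, the
bundle $N_F$ is the sum of the $\C_{a_i}$ with $a_i\equiv\pm d$; let $r$ be their
number. Corollary~\ref{cor:rank} gives sufficiency. Conversely, by
Theorem~\ref{thm:existence} a $d$-section yields a splitting
$N_F\cong N'\oplus\C_d$ of oriented equivariant bundles. So the Euler class of
$N_F$, which is $(-e)^r$ times the product of these~$a_i$, is divisible by~$d$.
For $r<l(m)$ this contradicts the assumption on~$d$.
\end{proof}

\subsection{Positive $d$-sections}
The \emph{Poincar\'e series} of the weights in degree $d$ is the rational function
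\[ P(t)=\prod_{i=0}^n\frac{1-t^{d-a_i}}{1-t^{a_i}}.\]

\begin{thm}
\label{thm:spheres}
If the weighted Hopf flow on $S^{2n+1}$ admits a positive $d$-section $\Sigma$,
then $P$ is a polynomial, and
\[ \chi(\Sigma)=1+(-1)^n\prod_{i=0}^n\Bigl(\frac{d}{a_i}-1\Bigr).\]
Conversely, if $P$ is a polynomial, and if $n\leq4$ or $d\geq\max_ia_i^2$, then a
positive $d$-section exists.
\end{thm}

If $d=a_i$ for some $i$, then $P=0$ and $z_i$ defines a positive $d$-section.
For all other~$d$, counting zeros and poles at the primitive $m$th roots of unity
shows that $P$ can be a polynomial only if
\begin{equation}
\label{eqn:count}
l(m)\leq\#\{j\co m|(d-a_j)\}\quad\text{for all }m\geq1.
\end{equation}
Taking $m=\max a_i$, one sees that \eqref{eqn:count} forces $d>\max a_i$ for
these~$d$, and so it does make $P$ a polynomial. This equivalence is well
known, see \cite[Lemma~3.7]{hezi}.

\begin{proof}[Proof of the first part of Theorem~\ref{thm:spheres}]
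Suppose $d$ is not one of the weights. For $m|d$, equality holds in
\eqref{eqn:count}. For $m\nmid d$ and $l(m)>0$, the Chern class in
Lemma~\ref{lem:necessary} is $(-e)^r\prod_{a_j\equiv d}(d-a_j)$, where $r$ is the
right-hand side of~\eqref{eqn:count}. It can only vanish if $r\geq l(m)$.

For the Euler characteristic, insert $c(\xi)=\prod(1-a_ie)$ and
$\int_B(-e)^n=1/\prod a_i$ into~\eqref{eqn:chi}. The result follows from the fact
that the coefficient of $x^{n+1}$ in $\prod(1+a_ix)/(1+dx)$ is $\prod(a_i-d)$, and
also equals $\prod a_i$ minus $d$ times the coefficient of~$x^n$.
\end{proof}

For Milnor fibres of weighted homogeneous polynomials, this value of
$\chi(\Sigma)$ is the one found by Milnor and Orlik~\cite{mior}. The second part of
the theorem is proved in the next section.

\section{Hypersurfaces of section and algebraic hypersurfaces}
Give $z_i$ the degree~$a_i$. A weighted homogeneous Laurent polynomial $f$ of degree
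$d$ restricts, away from its poles, to a function of weight $d$ on the sphere with
$\dbar f=0$. At a zero of $f$, the differential vanishes on the complex line spanned
by~$R$, which is complementary to~$\xi$. So $\partial f\neq0$ at this zero precisely
when it is a non-singular zero of $f$ in~$\C^{n+1}$.

In particular, a polynomial without singular zeros outside the origin defines a
positive $d$-section, which we call \emph{algebraic}. Kouchnirenko determined when such
polynomials exist, and for $n\leq2$ K.~Saito showed that condition~\eqref{eqn:count}
suffices; see \cite[Theorem~3.5 and Remarks~3.10]{hezi}. For $n\geq3$ it does
not, and we shall have to leave the algebraic category.

\subsection{Smoothing singular fibres}
For non-empty $I\subset\{0,\dots,n\}$, let $O_I$ be the set of points whose non-zero
coordinates are exactly the $z_i$, $i\in I$. An \emph{$I$-monomial} is a Laurent
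monomial in these variables. The next lemma is the usual Bertini argument.

\begin{lem}
\label{lem:bertini}
Let $f$ be a weighted homogeneous Laurent polynomial and $\mathcal M$ a finite set of
Laurent monomials, all of degree $d$ and without poles on~$O_I$. Let $q$ be the number of
$j\notin I$ for which $\mathcal M$ contains $z_j$ times an $I$-monomial. Then the
following holds for almost all linear combinations $h$ of elements of~$\mathcal M$.
\begin{itemize}
\item[(i)] If $\mathcal M$ contains an $I$-monomial, or if $q\geq|I|$, then $f+h$ has no
singular zero in~$O_I$.
\item[(ii)] If $q=|I|-1$, its singular zeros in $O_I$ form finitely many $\C^*$-orbits.
\end{itemize}
\end{lem}

\begin{proof}
If $\mathcal M$ contains an $I$-monomial, then $(z,h)\mapsto(f+h)(z)$ is a submersion on
$O_I\times\C^{\mathcal M}$, and Sard's theorem applies. In the other cases, the map to $\C^q$
given by the $q$ partial derivatives $\partial(f+h)/\partial z_j$ is a submersion. For almost
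all~$h$, their common zero set in $O_I$ is therefore empty or a smooth algebraic variety of
dimension $|I|-q$. It is invariant under the weighted $\C^*$-action, whose orbits have dimension
one.
\end{proof}

\begin{prop}
\label{prop:smoothing}
Suppose \eqref{eqn:count} holds, and there is a weighted homogeneous polynomial $f$ of degree
$d$ whose singular zeros form finitely many $\C^*$-orbits. Then the weighted Hopf flow admits a
positive $d$-section.
\end{prop}

\begin{proof}
The singular zeros on the sphere form finitely many fibres. Let $\gamma\subset O_I$ be one of
them. It has the open neighbourhood $V_I=\bigcup_{I'\supset I}O_{I'}$.

Fix $I'\supset I$ and put $m=\gcd(a_i\co i\in I')$. Every multiple of $m$ is the degree of an
$I'$-monomial. Multiplying by powers of $z_j^{a_i}z_i^{-a_j}$, with $i\in I$ and
$j\in I'\setminus I$, we can arrange that this monomial has no poles on~$V_I$. If $m|d$, we obtain
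such an $I'$-monomial of degree~$d$. If $m\nmid d$, then \eqref{eqn:count} gives at least $|I'|$
indices $j$ with $m|(d-a_j)$. None of them lies in~$I'$, and for each we obtain such an
$I'$-monomial of degree $d-a_j$.

Hence there is a finite set $\mathcal M$ of Laurent monomials without poles on $V_I$ to which
Lemma~\ref{lem:bertini}~(i) applies for all $I'\supset I$. It yields arbitrarily small linear
combinations $h_\gamma$ such that $f+h_\gamma$ has no singular zero in~$V_I$.

On the sphere, choose invariant cut-off functions $\kappa_\gamma$ with disjoint supports in the
respective sets $V_I$, and equal to $1$ on open neighbourhoods $U_\gamma$ of the fibres~$\gamma$. Put
$\tilde f=f+\sum\kappa_\gamma h_\gamma$. At the zeros of $\tilde f$ in $U_\gamma$ we have
$\partial\tilde f\neq0=\dbar\tilde f$. On the compact complement of $\bigcup U_\gamma$, the function
$|f|+|\partial f|$ has a positive lower bound and $\dbar f=0$. So if the $h_\gamma$ are small enough,
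then $|\partial\tilde f|>|\dbar\tilde f|$ at all zeros of~$\tilde f$.
\end{proof}

\subsection{The singular set of a generic polynomial}
Write $\langle I\rangle$ for the set of non-negative integer combinations of the $a_i$, $i\in I$, and
put $q(I)=\#\{j\co d-a_j\in\langle I\rangle\}$. If $d\notin\langle I\rangle$, then none of the indices
counted by $q(I)$ lies in~$I$.

\begin{lem}
\label{lem:arithmetic}
Suppose that \eqref{eqn:count} holds, $d>\max a_i$, and $d\notin\langle I\rangle$. If
$d\geq\max a_i^2$, then $q(I)\geq|I|$. If $n\leq4$, then $q(I)\geq|I|-1$.
\end{lem}

\begin{proof}
Put $A=\max a_i$ and $m=\gcd(a_i\co i\in I)$. Modulo a fixed $a_i$, $i\in I$, every multiple of $m$ is a sum
of fewer than $a_i$ weights from~$I$. So $\langle I\rangle$ contains all multiples of $m$ from $A(A-1)$ on.
For $d\geq A^2$ the claim thus follows from~\eqref{eqn:count}.

Now let $n\leq4$. By \eqref{eqn:count}, each $a_i$ divides some $d-a_j$. Hence $q(I)\geq1$, which settles
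the case $|I|\leq2$. If $|I|\geq4$, then $q(I)\leq1$, and the same is true for the three-element subsets
of~$I$. So it suffices to derive a contradiction from $|I|=3$ and $q(I)=1$.

After renumbering, $I=\{1,2,3\}$, the weights $a_1,a_2,a_3$ all divide $d-a_0$, and, if $n=4$, none of them
divides $d-a_4$. Their greatest common divisor $m$ divides~$d$, for otherwise \eqref{eqn:count} would
require three indices outside~$I$. Write
\[ a_1=mp_2p_3b_1,\qquad a_2=mp_1p_3b_2,\qquad a_3=mp_1p_2b_3,\]
where $mp_i$ is the greatest common divisor of the two weights other than~$a_i$. The $p_i$ are pairwise
coprime, so are the $b_i$, and $p_i$ is coprime to $a_i/m$. Choose $0\leq k_i<p_i$ with
$k_ia_i\equiv d$ mod~$mp_i$. Then
\[ d=k_1a_1+k_2a_2+k_3a_3+mp_1p_2p_3\,s\quad\text{for some }s\in\Z.\]
Since $mp_1p_2p_3b_i=p_ia_i$ and $d\notin\langle I\rangle$, the integer $s$ is not a non-negative
integer combination of the~$b_i$. On the other hand, $d$ exceeds the least common multiple
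$mp_1p_2p_3b_1b_2b_3$ of the three weights. With $x_i=k_i/p_i\in[0,1)$ this gives
\[ s>b_1b_2b_3-x_1b_1-x_2b_2-x_3b_3.\]

We may assume $b_1\leq b_2\leq b_3$. If $b_2\geq2$, then $(b_1b_2-1)(b_3-1)\geq1$, and hence
$s>b_1b_2-b_1-b_2$. By Sylvester's theorem, $s$ would then be a non-negative integer combination of $b_1$
and~$b_2$. Therefore $b_1=b_2=1$ and $s\leq-1$, so that
\[ x_1+x_2>1+b_3(1-x_3).\]
If $b_3\geq2$, this implies $x_3>1/2$. If $b_3=1$, the inequality is symmetric in the three indices,
and we may assume $x_3>1/2$. After exchanging the indices $1$ and $2$, if necessary, we also have $x_1>1/2$.
It follows that $k_1,k_3\geq2$.

For $i\in\{1,3\}$, the number $mp_i$ divides two weights. Since $2\leq k_i<p_i$, it divides none of $d-a_1$,
$d-a_2$, $d-a_3$. By \eqref{eqn:count}, we must have $n=4$ and $mp_i|(d-a_4)$. But then $a_2=mp_1p_3$ divides
$d-a_4$, a contradiction.
\end{proof}

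\begin{proof}[Proof of the second part of Theorem~\ref{thm:spheres}]
We may assume that $d$ is not a weight, so \eqref{eqn:count} holds and $d>\max a_i$. Apply
Lemma~\ref{lem:bertini} with $f=0$ and with $\mathcal M$ the set of all ordinary monomials of degree~$d$. By
Lemma~\ref{lem:arithmetic}, a generic polynomial has only finitely many singular $\C^*$-orbits in each~$O_I$.
Proposition~\ref{prop:smoothing} now gives the section.
\end{proof}

\subsection{Non-algebraic sections}
The weights $(1,24,33,58)$ with $d=265$ are Ivlev's example of a system whose Poincar\'e series is a
polynomial, but which belongs to no isolated singularity, see \cite{hema,hezi}. They do belong to a positive
section.

\begin{cor}
For every $n\geq3$, the Hopf flow on $S^{2n+1}$ with weights $(1,24,33,58,5,\dots,5)$ admits a positive
$265$-section, but no algebraic one.
\end{cor}

\begin{proof}
The numbers $d-a_i$ are $264,241,232,207,260,\dots,260$, and \eqref{eqn:count} is easily checked. The singular
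zeros of
\[ z_0^{265}+z_0z_1^{11}+z_0z_2^8+z_2z_3^4+z_4^{53}+\dots+z_n^{53}\]
are the points of the $(z_1,z_2)$-plane with $z_1^{11}+z_2^8=0$. Apart from the origin they form a single
$\C^*$-orbit, so Proposition~\ref{prop:smoothing} applies.

None of $265,241,232,260$ is divisible by~$3$, and $207=3\cdot69$ is not a non-negative integer combination of
$24=3\cdot8$ and $33=3\cdot11$. Hence any weighted homogeneous polynomial of degree $265$ vanishes on the
$(z_1,z_2)$-plane, together with all its partial derivatives except the one with respect to~$z_0$. That
derivative is weighted homogeneous of positive degree, so it has a zero in this plane other than the origin.
\end{proof}

\begin{rem}
Dividing the boundary by the circle action, we obtain a symplectic suborbifold of degree $265$ in the weighted
projective space $\mathbb P(1,24,33,58)$, a degree in which there is no quasi-smooth algebraic hypersurface.

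We do not know whether the converse in Theorem~\ref{thm:spheres} holds for all $n$ and~$d$. Our method would
require a version of Proposition~\ref{prop:smoothing} for singular sets of higher dimension.
\end{rem}

\begin{thebibliography}{99}
\bibitem{alm}
A.~Abbondandolo, C.~Lange and M.~Mazzucchelli,
Higher systolic inequalities for $3$-dimensional contact manifolds,
arXiv:2107.12138.
\bibitem{alge}
B.~Albach and H.~Geiges,
Surfaces of section for Seifert fibrations,
arXiv:2102.08142.
\bibitem{agz}
P.~Albers, H.~Geiges and K.~Zehmisch,
A symplectic dynamics proof of the degree-genus formula,
arXiv:1905.03054.
\bibitem{auro}
D.~Auroux,
A remark about Donaldson's construction of symplectic submanifolds,
arXiv:math/0204286.
\bibitem{cdk}
R.~Chiang, F.~Ding and O.~van Koert,
Open books for Boothby--Wang bundles, fibered Dehn twists and the mean Euler characteristic,
\textit{J. Symplectic Geom.} \textbf{12} (2014), 379--426.
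\bibitem{dona}
S.~K.~Donaldson,
Symplectic submanifolds and almost-complex geometry,
\textit{J. Differential Geom.} \textbf{44} (1996), 666--705.
\bibitem{erlo}
P.~Erd\H{o}s and L.~Lov\'asz,
Problems and results on $3$-chromatic hypergraphs and some related questions,
in: \textit{Infinite and Finite Sets}, North-Holland (1975), 609--627.
\bibitem{frie}
D.~Fried,
The geometry of cross sections to flows,
\textit{Topology} \textbf{21} (1982), 353--371.
\bibitem{gmz}
F.~Gironella, V.~Mu\~noz and Z.~Zhou,
Asymptotically holomorphic theory for symplectic orbifolds,
arXiv:2201.09362.
\bibitem{giro}
E.~Giroux,
G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures,
in: \textit{Proceedings of the ICM (Beijing, 2002)}, Vol.~II, 405--414.
\bibitem{hema}
C.~Hertling and M.~Mase,
The combinatorics of weight systems and characteristic polynomials of isolated quasihomogeneous singularities,
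arXiv:2108.02295.
\bibitem{hezi}
C.~Hertling and P.~Zilke,
Seven combinatorial problems around quasihomogeneous singularities,
arXiv:1801.08272.
\bibitem{illm}
S.~Illman,
The equivariant triangulation theorem for actions of compact Lie groups,
\textit{Math. Ann.} \textbf{262} (1983), 487--501.
\bibitem{kela}
M.~Kegel and C.~Lange,
A Boothby--Wang theorem for Besse contact manifolds,
arXiv:2003.10155.
\bibitem{mior}
J.~Milnor and P.~Orlik,
Isolated singularities defined by weighted homogeneous polynomials,
\textit{Topology} \textbf{9} (1970), 385--393.
\bibitem{opsh}
E.~Opshtein,
Symplectic packings in dimension $4$ and singular curves,
arXiv:1110.2385.
\bibitem{ozba}
B.~Ozbagci,
Explicit horizontal open books on some Seifert fibered $3$-manifolds,
arXiv:math/0604605.
\bibitem{petr}
T.~Petrie,
Pseudoequivalences of $G$-manifolds,
in: \textit{Algebraic and Geometric Topology}, Proc. Sympos. Pure Math. \textbf{32}, Part~1 (1978), 169--210.
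\bibitem{sata}
I.~Satake,
The Gauss--Bonnet theorem for $V$-manifolds,
\textit{J. Math. Soc. Japan} \textbf{9} (1957), 464--492.
\end{thebibliography}

\end{document}
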